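\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\sM}{\mathcal{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dvol}{\,\mathrm{dvol}}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Spectral gaps via the Schwarz lemma]{Spectral gaps of thick hyperbolic surfaces via the Schwarz lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Wu and Zhang: on any fixed thick part of the moduli space of genus $g$, the largest value of $\lambda_k-\lambda_{k-1}$ tends to $\frac14$ as $g\to\infty$. We glue the cusps of Hide--Magee surfaces to one another conformally and estimate the resulting hyperbolic metric by the Schwarz lemma. The proof also allows $k$ to grow with the genus, provided that $k=o(g)$.
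\end{abstract}

\maketitle

\section{Introduction}

For a closed hyperbolic surface $X$, write
\[0=\lambda_0(X)<\lambda_1(X)\leq\lambda_2(X)\leq\cdots\]
for the eigenvalues of its Laplacian, repeated according to multiplicity. Given $\epsilon>0$, let $\sM_g^{\geq\epsilon}$ be the set of points of the moduli space $\sM_g$ that have no closed geodesic shorter than $\epsilon$. This set is compact \cite{Mum}. Our aim is a short proof of the following.

\begin{theorem}\label{main}
Fix $\epsilon>0$, and let $k=k(g)$ be positive integers with $k(g)/g\to0$. Then
\[\lim_{g\to\infty}\ \max_{X\in\sM_g^{\geq\epsilon}}\big(\lambda_k(X)-\lambda_{k-1}(X)\big)=\frac14 .\]
\end{theorem}

\noindent For constant $k$ this is the main theorem of Wu--Zhang \cite[Theorem 1.1]{WZ}. As in their work, $\epsilon$ may be arbitrarily large, and the limit runs through all genera. The one deep result that we use is the theorem of Hide--Magee on random covers of a cusped surface, which is also an input of \cite{WZ}. No statement proved in \cite{WZ} is assumed.

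\subsection{History and related works}
The upper bound $\frac14$ goes back to Huber \cite{Hub} and Cheng \cite{Che}. Buser \cite{Bus84} conjectured that it is sharp for $\lambda_1$. Hide--Magee \cite{HM} proved this by finding cusped surfaces with nearly optimal gap and closing their cusps in pairs, by the method of Buser--Burger--Dodziuk \cite{BBD,BM}. Wu--Zhang--Zhu \cite{WZZ} treated the higher gaps by joining several such surfaces. Both constructions create very short geodesics. Examples with $\lambda_1\to\frac14$ and systole bounded below were obtained as covers of a fixed closed surface in \cite[Appendix A]{LM} and \cite{HP}.

Wu--Zhang reached every thick part in three steps. They turn the cusps into funnels, using an interpolating metric in the style of Brooks \cite{Bro}. They estimate the first Neumann eigenvalue of the convex core through a Fourier analysis of eigenfunctions on collars. Finally, they build bi-Lipschitz maps between pairs of pants in order to make the boundary lengths exactly equal, so that the cores can be glued isometrically.

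Nearly optimal gaps have since been established for uniformly random covers of closed surfaces \cite{MPvH}, for the Brooks--Makover model \cite{SW}, and for the Weil--Petersson model \cite{AM,HMT}; see also the recent preprint \cite{Ram} on the inequality $\lambda_1>\frac14$. The case $k=1$ of Theorem \ref{main} can be deduced from \cite{AM} or \cite{HMT}, since thick parts have asymptotically positive Weil--Petersson probability \cite{MP}. We use none of these results. For $k\geq2$ we know of no earlier proof other than that of \cite{WZ}.

\subsection{Proof sketch of Theorem \ref{main}}
We keep the outline of \cite{WZZ,WZ}, in which $k$ cusped surfaces are assembled into a closed one. The difference is that we glue first and uniformize afterwards. Horocycles of equal length can be glued conformally, so there are no boundary lengths to correct.

\subsubsection{Gluing cusps}
Following Brooks \cite{Bro}, we say that a finite-area surface has \emph{large cusps of length $L$} if its cusps have disjoint embedded closed neighborhoods bounded by horocycles of length $L$. For a connected non-compact finite-area surface $X$, let $\bar\lambda_1(X)\leq\frac14$ denote the bottom of the non-zero spectrum.

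\begin{theorem}\label{thm:glue}
Let $T\geq\epsilon>0$ and $g\geq2$. Let $X_1,\dots,X_k$ be connected finite-area hyperbolic surfaces with $\sum_i\chi(X_i)=2-2g$. Suppose that each $X_i$ has at least two cusps, has large cusps of length $\epsilon e^{3T}$, and has no closed geodesic shorter than $\epsilon$. Then there is a surface $Z\in\sM_g^{\geq\epsilon}$ with
\[\lambda_{k-1}(Z)\leq\frac{\pi^2}{4T^2}\qquad\text{and}\qquad
\lambda_k(Z)\geq\tanh^2\Big(\frac T2\Big)\min_i\bar\lambda_1(X_i)-\frac{\pi^2}{4T^2}.\]
\end{theorem}

\noindent The hyperbolic metric of $Z$ is at least as large as the glued metric, which gives the bounds on the systole and on $\lambda_{k-1}$. Far from the gluing curves the two metrics almost agree. Each gluing curve lies in a long annulus, and a function supported in an annulus has Rayleigh quotient at least $\frac14$. A partition of unity combines the last two facts into the bound on $\lambda_k$.

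The tools are classical. Comparing the hyperbolic metric of a plumbed surface with a model metric appears in Wolpert \cite{Wol}. The Schwarz lemma is applied to compactified cusped surfaces in \cite{Bro,BM,WZ,SW}. The partition of unity identity is the IMS formula \cite[Theorem 3.2]{CFKS}, which Hide--Petri \cite{HP} use near closed geodesics. What we add is the observation that these tools apply to the unsmoothed glued surface and replace all three steps of \cite{WZ}.

\subsubsection{The pieces}
The surfaces to be glued are provided by the next statement.

\begin{proposition}\label{prop:pieces}
Let $\epsilon,L>0$ and $0<\delta<\frac14$. For every sufficiently large $n$ there is a connected finite-area hyperbolic surface $X$ with $\chi(X)=-n$ such that
\begin{enumerate}
\item $X$ has at least three cusps, and has large cusps of length $L$;
\item $X$ has no closed geodesic shorter than $\epsilon$;
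\item $\bar\lambda_1(X)\geq\frac14-\delta$.
\end{enumerate}
\end{proposition}

\noindent This is essentially \cite[Proposition 3.1]{WZ}, where (1) and (2) are drawn from theorems of Klukowski--Markovi\'c, Magee, Nica and Puder--Zimhoni. We obtain both from a single elementary fact: a random Schreier graph has large girth with probability bounded away from zero.

\subsection*{Plan of the paper}
Section \ref{s:prelim} collects standard facts, and Section \ref{s:covers} proves Proposition \ref{prop:pieces}. In Section \ref{s:compare} we construct $Z$ and compare its two metrics. Theorems \ref{thm:glue} and \ref{main} are proved in Sections \ref{s:glue} and \ref{s:main}.

\section{Preliminaries}\label{s:prelim}

Surfaces are oriented and functions are real-valued. The Laplacian $\Delta$ is taken to be non-negative.

\subsection{Eigenvalues}
The Dirichlet energy $E(v)=\int|\nabla v|^2\dvol$ of a Lipschitz function on a surface depends only on the conformal structure. If $X$ is connected, non-compact and of finite area, the spectral theorem gives
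\begin{equation}\label{eq:poincare}
E(v)\geq\bar\lambda_1(X)\int_Xv^2\dvol_X
\end{equation}
for every compactly supported Lipschitz function $v$ with $\int_Xv\dvol_X=0$. On a closed surface we use two forms of the mini-max principle.
\begin{enumerate}
\item[(M1)] If $k$ non-zero functions in $H^1$ have disjoint supports and Rayleigh quotients at most $\lambda$, then $\lambda_{k-1}\leq\lambda$.
\item[(M2)] If $E(u)\geq\lambda\int u^2\dvol$ for all smooth $u$ in the common kernel of $k$ linear functionals, then $\lambda_k\geq\lambda$.
\end{enumerate}

\subsection{Poincar\'e metrics}
The Poincar\'e metric of a Riemann surface covered by the disc is its complete conformal metric of curvature $-1$. The Schwarz--Pick lemma says that holomorphic maps do not increase Poincar\'e metrics. We recall why annuli carry no small Dirichlet eigenvalues.

\begin{lemma}\label{lem:annulus}
Let $Z$ be a closed hyperbolic surface, and let $A\subset Z$ be an open set biholomorphic to an annulus of finite modulus. Every Lipschitz function $v$ with compact support in $A$ satisfies $E(v)\geq\frac14\int v^2\dvol_Z$.
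\end{lemma}

\begin{proof}
Write $A=\{s+it\in\C/c\Z:0<t<\pi\}$ with $c>0$. Its Poincar\'e metric is $(ds^2+dt^2)/\sin^2t$, so $\dvol_Z\leq ds\,dt/\sin^2t$ by Schwarz--Pick. For fixed $s$, integration by parts gives
\begin{align*}
0\leq\int_0^\pi\Big(v_t-\frac{\cot t}{2}\,v\Big)^2dt
&=\int_0^\pi\Big(v_t^2-\frac{v^2}{2\sin^2t}+\frac{v^2\cos^2t}{4\sin^2t}\Big)dt\\
&\leq\int_0^\pi\Big(v_t^2-\frac{v^2}{4\sin^2t}\Big)dt .
\end{align*}
Now integrate in $s$.
\end{proof}

\section{Random covers of the thrice-punctured sphere}\label{s:covers}

Let $B=\Gamma\backslash\HH$ be the thrice-punctured sphere, so that $\Gamma$ is free on two generators $a,b$. A homomorphism $\phi\in\Hom(\Gamma,S_n)$ defines a degree $n$ cover $X_\phi=\Gamma\backslash(\HH\times\{1,\dots,n\})$ of $B$, with $\chi(X_\phi)=-n$. We choose $\phi$ uniformly, that is, $\phi(a)$ and $\phi(b)$ are independent uniform permutations.

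\begin{theorem}[Hide--Magee]\label{thm:HM}
Let $0<\delta<\frac14$. With probability tending to $1$ as $n\to\infty$, the cover $X_\phi$ is connected and $\bar\lambda_1(X_\phi)\geq\frac14-\delta$.
\end{theorem}

\noindent Indeed, \cite[Theorem 1.1]{HM} states that, with probability tending to $1$, the spectra of $X_\phi$ and $B$ in $[0,\frac14-\delta)$ agree with multiplicity. The spectrum of $B$ in $[0,\frac14)$ consists of the simple eigenvalue $0$ by \cite[Theorem 2]{OR}; compare \cite[Corollary 1.2]{HM}.

The next lemma is the classical Poisson law for short cycles, due to Bollob\'as \cite{Bol} and Wormald \cite{Wor} for random regular graphs. See \cite[Section 3]{DJPP} for the permutation model. We include the usual proof.

\begin{lemma}\label{lem:girth}
For every finite set $W\subset\Gamma\setminus\{1\}$,
\[\liminf_{n\to\infty}\Prob\big(\phi(w)\text{ has no fixed point for any }w\in W\big)>0 .\]
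\end{lemma}

\begin{proof}
Let $G$ be the graph on $\{1,\dots,n\}$ with an edge from $i$ to $\phi(x)i$, labelled $x$, for each $i$ and each $x\in\{a,b\}$. Let $R$ bound the word lengths of the elements of $W$. Let $N$ be the number of cycles of length at most $R$ in $G$, where directions are ignored and lengths $1$ and $2$ are allowed. A fixed point of $\phi(w)$ gives a closed non-backtracking walk with between $1$ and $R$ steps, and the edges of this walk contain a cycle. So it suffices to show that $\Prob(N=0)$ has a positive limit.

Call a finite directed graph with edges labelled $a,b$ a \emph{pattern} if each vertex has at most one incoming and at most one outgoing edge of each label. Suppose that a pattern has $v$ vertices and $e=e_a+e_b$ edges, counted by label. The expected number of its embeddings in $G$ is
\begin{equation}\label{eq:count}
\frac{(n)_v}{(n)_{e_a}(n)_{e_b}}=(1+o(1))\,n^{v-e},
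\end{equation}
where $(n)_j=n(n-1)\cdots(n-j+1)$. Put $\mu=\sum_C|\Aut C|^{-1}$, summed over the finitely many isomorphism classes of patterns that are cycles of length at most $R$.

The variable $(N)_j$ counts ordered $j$-tuples of distinct short cycles. A disjoint union of cycles has $v=e$. Hence, by \eqref{eq:count}, the expected number of vertex-disjoint tuples of given types $C_1,\dots,C_j$ tends to $\prod_i|\Aut C_i|^{-1}$, and these limits sum to $\mu^j$. For any other tuple, the union has all degrees at least $2$ and some degree at least $3$, so $e>v$. There are finitely many such patterns, and each copy of one comes from boundedly many tuples. These tuples therefore contribute $O(1/n)$ to the expectation.

Thus $\mathbb E(N)_j\to\mu^j$ for each $j$. The partial sums of $\sum_j(-1)^j\mathbb E(N)_j/j!$ bound $\Prob(N=0)$ alternately from above and below, so $\Prob(N=0)\to e^{-\mu}$.
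\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pieces}]
Let $p_1,p_2,p_3\in\Gamma$ represent simple loops around the cusps of $B$. Let $W$ consist of the powers $p_i^j$ with $1\leq j<L$, together with one representative of each closed geodesic of $B$, primitive or not, that is shorter than $\epsilon$. This is a finite subset of $\Gamma\setminus\{1\}$. For all large $n$, the events in Theorem \ref{thm:HM} and Lemma \ref{lem:girth} intersect. Take $X=X_\phi$ with $\phi$ in the intersection. Then $X$ is connected and (3) holds.

A closed geodesic of $X$ shorter than $\epsilon$ would be a closed lift of such a geodesic of $B$. It would give a fixed point of some $\phi(w)$ with $w\in W$. This proves (2).

The surface $B$ has large cusps of length $1$ \cite[Theorem 4.4.6]{Bus92}. The components of the preimage of these three neighborhoods are disjoint cusp neighborhoods in $X$, one for each cycle of each $\phi(p_i)$. A cycle of length $j$ gives a boundary horocycle of length $j$. It also gives a fixed point of $\phi(p_i^j)$, so $j\geq L$. This proves (1).
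\end{proof}

\section{A comparison of metrics}\label{s:compare}

In this section and the next, $X_1,\dots,X_k$ are as in Theorem \ref{thm:glue}.

\subsection{Construction of the closed surface}
The cusp neighborhoods of boundary length $\epsilon e^{3T}$ are disjoint, and each is isometric to
\[\{z=x+iy\in\C/\epsilon\Z:\ y\geq e^{-3T}\},\qquad ds^2=|dz|^2/y^2 .\]
Let $Y_i$ be the compact surface obtained from $X_i$ by deleting $\{y>1\}$ from every cusp. Its boundary consists of horocycles of length $\epsilon$.

The number of cusps of $X_i$ has the same parity as $\chi(X_i)$, so the total number of cusps is even. Pair a cusp of $X_i$ with a cusp of $X_{i+1}$ for each $i<k$, using no cusp twice, and pair the remaining cusps arbitrarily. For each pair, with coordinates $z$ and $z'$, glue the two boundary circles by the holomorphic change of coordinate $z'=2i-z$. The result is a connected closed Riemann surface $Z$ of Euler characteristic $\sum_i\chi(X_i)=2-2g$. Let $ds_Z^2$ be its Poincar\'e metric.

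The metrics of the $Y_i$ fit together to form a continuous conformal metric $ds_0^2$ on $Z$. Each pair of cusps gives a \emph{tube}
\begin{equation}\label{eq:tube}
\{z\in\C/\epsilon\Z:\ e^{-3T}<y<2-e^{-3T}\},\qquad ds_0^2=\frac{|dz|^2}{\min(y,2-y)^2},
\end{equation}
whose middle circle $\{y=1\}$ we call a \emph{seam}. The tubes are disjoint. Define $\rho:Z\to[0,3T]$ by
\[\rho=-\log\min(y,2-y)\ \text{ on the tubes},\qquad \rho=3T\ \text{ elsewhere}.\]
This function is $1$-Lipschitz for $ds_0^2$ and vanishes exactly on the seams.

\subsection{The two metrics}
The proof of the first inequality below is Ahlfors' argument with supporting metrics \cite{Ahl}.

\begin{lemma}\label{lem:compare}
The following hold.
\begin{enumerate}
\item $ds_0^2\leq ds_Z^2$ on all of $Z$.
\item $\tanh^2(T/2)\,ds_Z^2\leq ds_0^2$ on $\{\rho\geq T\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $p$ be a maximum point of the continuous function $ds_0^2/ds_Z^2$. Near $p$ there is a smooth conformal metric $e^{2\psi}ds_Z^2$ of curvature $-1$ that is at most $ds_0^2$, with equality at $p$. Indeed, take $ds_0^2$ itself if $p$ is not on a seam, and take $|dz|^2/y^2$ in \eqref{eq:tube} if it is. Then $\psi$ has a local maximum at $p$. The curvature equation reads $\Delta_Z\psi=1-e^{2\psi}$, and $\Delta_Z\psi(p)\geq0$. So the maximum $e^{2\psi(p)}$ of the ratio is at most $1$.

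(2) Let $p\in Y_i$ with $\rho(p)\geq T$. The open ball of radius $T$ about $p$ in $X_i$ lies in the interior of $Y_i$. Take a universal covering of $X_i$ by the unit disc that sends $0$ to $p$. It restricts to a holomorphic map
\[F:\{|w|<r\}\to Z,\qquad r=\tanh(T/2).\]
At $w=0$ we have $F^*ds_0^2=4|dw|^2$, while Schwarz--Pick gives $F^*ds_Z^2\leq4r^{-2}|dw|^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:glue}}\label{s:glue}

We show that $(Z,ds_Z^2)$ has the required properties. Define a Lipschitz function $\theta$ on $Z$ by
\[\theta=\begin{cases}0,&\rho\leq T,\\[2pt] \frac{\pi}{2T}(\rho-T),&T\leq\rho\leq2T,\\[2pt] \frac\pi2,&\rho\geq2T,\end{cases}\]
and put $\alpha=\cos\theta$ and $\beta=\sin\theta$. Then $\alpha$ has compact support in the union of the tubes, and $\beta$ is supported in $\{\rho\geq T\}$. We have $|\nabla\theta|\leq\pi/(2T)$ for $ds_0^2$, and hence also for the larger metric $ds_Z^2$. Let $\beta_i$ be equal to $\beta$ on $Y_i$ and to $0$ elsewhere. The $\beta_i$ are Lipschitz and have disjoint supports.

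\begin{proof}[Proof of Theorem \ref{thm:glue}]
\underline{Step 1: the systole.} By Lemma \ref{lem:compare}(1), it is enough to show that no non-contractible closed curve $c$ in $Z$ has $ds_0$-length less than $\epsilon$. Suppose that $c$ is such a curve.

If $c$ meets a seam, then $\rho<\epsilon\leq T$ along $c$. So $c$ lies in one tube and winds around it. Since $ds_0^2\geq|dz|^2$ there, its length is at least $\epsilon$, a contradiction.

Otherwise $c$ lies in some $Y_i$. It is non-contractible in $X_i$, because $Y_i$ is a deformation retract of $X_i$. It is too short to be homotopic to a closed geodesic of $X_i$, so it is homotopic to the $j$-th power of a loop around a cusp, for some $j\neq0$. Use the coordinate $z$ of this cusp on the universal cover $\HH$. Then $c$ has a lift that joins a point $z_0$ to $z_0+j\epsilon$ and avoids $\{y>1\}$. Its length is at least $|j|\epsilon$, again a contradiction. Hence $Z\in\sM_g^{\geq\epsilon}$.

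\smallskip
\underline{Step 2: the eigenvalue $\lambda_{k-1}$.} Let $m$ be the number of cusps of $X_i$. In each of them, the region $\{s<\rho<t\}$ has $ds_0$-area $\epsilon(e^t-e^s)$ for $0\leq s<t\leq3T$. Computing the energy in $ds_0^2$ and using Lemma \ref{lem:compare}(1), we get
\[E(\beta_i)\leq\frac{\pi^2}{4T^2}\,m\epsilon\,(e^{2T}-e^T),\qquad
\int_Z\beta_i^2\dvol_Z\geq m\epsilon\,(e^{3T}-e^{2T}).\]
So each $\beta_i$ has Rayleigh quotient at most $\pi^2/(4T^2)$, and (M1) gives the bound on $\lambda_{k-1}(Z)$.

\smallskip
\underline{Step 3: the eigenvalue $\lambda_k$.} Put $\lambda=\tanh^2(T/2)\min_i\bar\lambda_1(X_i)$, so that $\lambda\leq\frac14$. Let $u$ be a smooth function on $Z$ satisfying the $k$ linear conditions
\[\int_{Y_i}\beta_iu\dvol_0=0,\qquad i=1,\dots,k .\]
Extended by zero, $\beta_iu$ is a compactly supported Lipschitz function of mean zero on $X_i$. Apply \eqref{eq:poincare}, sum over $i$, and use Lemma \ref{lem:compare}(2) on the support of $\beta$. This gives
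\begin{equation}\label{eq:beta}
E(\beta u)\geq\min_i\bar\lambda_1(X_i)\int_Z(\beta u)^2\dvol_0\geq\lambda\int_Z(\beta u)^2\dvol_Z .
\end{equation}
Lemma \ref{lem:annulus}, applied in each tube, gives
\begin{equation}\label{eq:alpha}
E(\alpha u)\geq\lambda\int_Z(\alpha u)^2\dvol_Z .
\end{equation}
By the product rule, almost everywhere
\[|\nabla(\alpha u)|^2+|\nabla(\beta u)|^2=|\nabla u|^2+u^2|\nabla\theta|^2 .\]
Adding \eqref{eq:beta} and \eqref{eq:alpha} and using $\alpha^2+\beta^2=1$, we obtain
\[E(u)\geq\Big(\lambda-\frac{\pi^2}{4T^2}\Big)\int_Zu^2\dvol_Z .\]
The bound on $\lambda_k(Z)$ follows from (M2).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:main}

For the upper bound we use Cheng's comparison theorem \cite[Theorem 1.1]{Che}. It states that the first Dirichlet eigenvalue of a metric ball of radius $r$ in a closed hyperbolic surface is at most that of a disc of radius $r$ in $\HH$. The latter eigenvalue, which we call $\Lambda(r)$, tends to $\frac14$ as $r\to\infty$.

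\begin{proof}[Proof of Theorem \ref{main}]
\underline{Lower bound.} Fix $0<\delta<\frac14$. Choose $T\geq\epsilon$ with $\pi^2/(4T^2)\leq\delta$ and $\tanh^2(T/2)\geq1-\delta$. Let $n_0$ be such that Proposition \ref{prop:pieces}, with $L=\epsilon e^{3T}$, holds for all $n\geq n_0$.

Since $k=o(g)$, for every large $g$ we can write $2g-2=n_1+\dots+n_k$ with all $n_i\geq n_0$. Take surfaces $X_i$ from Proposition \ref{prop:pieces} with $\chi(X_i)=-n_i$. Theorem \ref{thm:glue} gives $Z\in\sM_g^{\geq\epsilon}$ with
\[\lambda_k(Z)-\lambda_{k-1}(Z)\geq(1-\delta)\Big(\frac14-\delta\Big)-2\delta\geq\frac14-4\delta .\]
In particular $\sM_g^{\geq\epsilon}$ is non-empty. The maximum in the theorem exists by compactness and the continuity of eigenvalues. As $\delta$ is arbitrary, its lower limit is at least $\frac14$.

\smallskip
\underline{Upper bound.} This is the usual packing argument; compare \cite[Section 9]{WZ}. Fix $r>0$. For large $g$ we have
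\[k\cdot2\pi(\cosh2r-1)<4\pi(g-1),\]
so no $X\in\sM_g$ is covered by $k$ balls of radius $2r$. We can therefore choose, one after another, $k+1$ points of $X$ at mutual distance greater than $2r$. The balls of radius $r$ about them have disjoint closures. Applying (M1) to their first Dirichlet eigenfunctions gives
\[\lambda_k(X)-\lambda_{k-1}(X)\leq\lambda_k(X)\leq\Lambda(r).\]
Letting $g\to\infty$ and then $r\to\infty$ shows that the upper limit is at most $\frac14$.
\end{proof}

\begin{thebibliography}{MPvH25}

\bibitem[Ahl38]{Ahl} L.~V. Ahlfors, \emph{An extension of Schwarz's lemma}, Trans. Amer. Math. Soc. \textbf{43} (1938), 359--364.

\bibitem[AM25]{AM} N. Anantharaman and L. Monk, \emph{Friedman--Ramanujan functions in random hyperbolic geometry and application to spectral gaps II}, arXiv:2502.12268.

\bibitem[BBD88]{BBD} P. Buser, M. Burger and J. Dodziuk, \emph{Riemann surfaces of large genus and large $\lambda_1$}, Lecture Notes in Math., vol. 1339, Springer, 1988, 54--63.

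\bibitem[BM01]{BM} R. Brooks and E. Makover, \emph{Riemann surfaces with large first eigenvalue}, J. Anal. Math. \textbf{83} (2001), 243--258.

\bibitem[Bol80]{Bol} B. Bollob\'as, \emph{A probabilistic proof of an asymptotic formula for the number of labelled regular graphs}, European J. Combin. \textbf{1} (1980), 311--316.

\bibitem[Bro99]{Bro} R. Brooks, \emph{Platonic surfaces}, Comment. Math. Helv. \textbf{74} (1999), 156--170.

\bibitem[Bus84]{Bus84} P. Buser, \emph{On the bipartition of graphs}, Discrete Appl. Math. \textbf{9} (1984), 105--109.

\bibitem[Bus92]{Bus92} P. Buser, \emph{Geometry and Spectra of Compact Riemann Surfaces}, Birkh\"auser, 1992.

\bibitem[CFKS87]{CFKS} H.~L. Cycon, R.~G. Froese, W. Kirsch and B. Simon, \emph{Schr\"odinger Operators}, Springer, 1987.

\bibitem[Che75]{Che} S.-Y. Cheng, \emph{Eigenvalue comparison theorems and its geometric applications}, Math. Z. \textbf{143} (1975), 289--297.

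\bibitem[DJPP13]{DJPP} I. Dumitriu, T. Johnson, S. Pal and E. Paquette, \emph{Functional limit theorems for random regular graphs}, Probab. Theory Related Fields \textbf{156} (2013), 921--975.

\bibitem[HM23]{HM} W. Hide and M. Magee, \emph{Near optimal spectral gaps for hyperbolic surfaces}, Ann. of Math. \textbf{198} (2023), 791--824.

\bibitem[HMT25]{HMT} W. Hide, D. Macera and J. Thomas, \emph{Spectral gap with polynomial rate for Weil--Petersson random surfaces}, preprint, 2025.

\bibitem[HP24]{HP} W. Hide and B. Petri, \emph{Limit points of uniform arithmetic bass notes}, arXiv:2412.15111.

\bibitem[Hub74]{Hub} H. Huber, \emph{\"Uber den ersten Eigenwert des Laplace-Operators auf kompakten Riemannschen Fl\"achen}, Comment. Math. Helv. \textbf{49} (1974), 251--259.

\bibitem[LM22]{LM} L. Louder and M. Magee, \emph{Strongly convergent unitary representations of limit groups}, with an appendix by W. Hide and M. Magee, preprint, 2022.

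\bibitem[MP19]{MP} M. Mirzakhani and B. Petri, \emph{Lengths of closed geodesics on random surfaces of large genus}, Comment. Math. Helv. \textbf{94} (2019), 869--889.

\bibitem[MPvH25]{MPvH} M. Magee, D. Puder and R. van Handel, \emph{Strong convergence of uniformly random permutation representations of surface groups}, arXiv:2504.08988.

\bibitem[Mum71]{Mum} D. Mumford, \emph{A remark on Mahler's compactness theorem}, Proc. Amer. Math. Soc. \textbf{28} (1971), 289--294.

\bibitem[OR09]{OR} J.-P. Otal and E. Rosas, \emph{Pour toute surface hyperbolique de genre $g$, $\lambda_{2g-2}>1/4$}, Duke Math. J. \textbf{150} (2009), 101--115.

\bibitem[Ram26]{Ram} \emph{Ramanujan hyperbolic surfaces of large genus}, preprint, arXiv:2612.50608.

\bibitem[SW25]{SW} Y. Shen and Y. Wu, \emph{Nearly optimal spectral gaps for random Belyi surfaces}, arXiv:2511.02517.

\bibitem[Wol90]{Wol} S.~A. Wolpert, \emph{The hyperbolic metric and the geometry of the universal curve}, J. Differential Geom. \textbf{31} (1990), 417--472.

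\bibitem[Wor81]{Wor} N.~C. Wormald, \emph{The asymptotic distribution of short cycles in random regular graphs}, J. Combin. Theory Ser. B \textbf{31} (1981), 168--182.

\bibitem[WZ25]{WZ} Y. Wu and H. Zhang, \emph{Spectral gaps on thick part of moduli spaces}, arXiv:2501.09266.

\bibitem[WZZ24]{WZZ} Y. Wu, H. Zhang and X. Zhu, \emph{Degenerating hyperbolic surfaces and spectral gaps for large genus}, Anal. PDE \textbf{17} (2024), 1377--1395.

\end{thebibliography}

\end{document}
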